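\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\title[Lattice points in shifted ellipsoids]{Lattice points in ellipsoids with almost every center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the lattice point remainder $D(x,r)$ of a ball, or a rational ellipsoid, in $\R^d$, $d\ge4$, with center $x$ and radius $r$. We show that $D(x,r)=O(r^{d/2-1/4+\eps})$ for almost every $x$. This lowers the exponent $d/2$ given by mean square methods, and goes halfway to the expected exponent $(d-1)/2$. We also bound the Hausdorff dimension of the set of exceptional centers. The main ingredient is an essentially sharp maximal estimate for the number of points of a translated planar lattice near a hyperbola.
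\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a positive definite quadratic form on $\R^d$ with rational coefficients, and let $v_Q$ be the volume of $\{Q\le1\}$. For $x\in\T^d=\R^d/\Z^d$ and $r>0$, set
\[
D(x,r)=\#\{n\in\Z^d: Q(n-x)\le r^2\}-v_Qr^d .
\]
The model case is $Q(n)=|n|^2$. We ask how fast $D(x,r)$ can grow as $r\to\infty$ when the center $x$ is fixed and typical.

For $x=0$ and $d\ge4$, the growth exponent is known to be $d-2$ (see the survey \cite{IKKN}). The remainder is that large because many lattice points lie on the same ellipsoid, and much smaller remainders are expected at typical centers. Indeed, Kendall's argument \cite{Ke} gives
\[
\|D(\cdot,r)\|_{L^2(\T^d)}\lesssim r^{\frac{d-1}2},\qquad r\ge1.
\]
Higher moments were studied in \cite{BCGT,CGG}. Mean values in $r$ for Diophantine centers were studied in \cite{BB,Ma,KS,HKKL}. These results lead one to expect that $D(x,r)=O(r^{(d-1)/2+\eps})$ for almost every $x$.

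However, they do not control all radii at once. Passing from a mean square bound to a bound for every radius costs a factor $r^{1/2}$ and gives only $O(r^{d/2+\eps})$ (see Remark \ref{rmk}). The same exponent $d/2$ appears in the classical theorems of Jarn\'ik \cite{Ja}, for almost every diagonal form, and of Schmidt \cite{Sc}, for almost every lattice. For almost every center and $d\ge4$, we know of no better exponent in the literature.

Our main result lowers this exponent by an amount independent of the dimension.

\begin{thm}\label{thm-main}
Let $d\ge4$. For almost every $x\in\T^d$ and every $\eps>0$,
\[
D(x,r)=O_{x,\eps}\big(r^{\frac d2-\frac14+\eps}\big),\qquad r\to\infty .
\]
\end{thm}

For example, the exponent for the ball in $\R^4$ is $7/4$ in place of $2$. We do not reach the exponent $(d-1)/2$, and that conjecture remains open.

\subsection*{Maximal estimate}
Theorem \ref{thm-main} is deduced from an estimate for the supremum over radii.

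\begin{thm}\label{thm-max}
Let $d\ge4$. For $R\ge1$ and $\eps>0$,
\[
\Big\|\sup_{0<r\le R}|D(\cdot,r)|\Big\|_{L^2(\T^d)}\lesssim R^{\frac d2-\frac14+\eps}.
\]
\end{thm}

It also limits the size of the exceptional set.

\begin{cor}\label{cor-dim}
Let $d\ge4$ and $\frac d2-\frac14<\sigma\le d-2$. Let $E_\sigma$ be the set of $x\in\T^d$ for which $D(x,r)$ is not $O(r^\sigma)$. Then
\[
\dim_H E_\sigma\le d-\frac{2\sigma-d+\frac12}{d-1-\sigma}.
\]
\end{cor}

\subsection*{Lattice points near hyperbolas}
The gain in Theorem \ref{thm-max} comes from a single coordinate of the center. We treat the theta function of the other $d-1$ coordinates as an arbitrary $L^2$ function and dualize, in the manner of the Hal\'asz--Montgomery method \cite{Mo}. This leaves us to count the pairs $(n,n')\in\Z^2$ for which $(n-y)^2-(n'-y')^2$ lies in a short interval. That is a planar problem, whatever $d$ is.

For $A,B\ge1$ and $\alpha\in\T^2$, define
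\[
M_{A,B}(\alpha)=\sup_{X\in\R}\#\left\{(a,b)\in\Z^2+\alpha:\
\begin{aligned}&A\le|a|\le2A,\ \ B\le|b|\le2B,\\ &|ab-X|\le(AB)^{1/4}\end{aligned}\right\}.
\]

\begin{thm}\label{thm-hyp}
For $A,B\ge1$ and $\eps>0$,
\[
\|M_{A,B}\|_{L^4(\T^2)}\lesssim(AB)^{\frac14+\eps}.
\]
\end{thm}

For $\alpha=0$, the bound $M_{A,B}(0)\lesssim (AB)^{1/4+\eps}$ follows from the divisor bound, which is not available for a general shift. We instead regard the count as an average of a periodic function over dilates of a hyperbola. We control the supremum by a space-time estimate, as in the local smoothing proof of the circular maximal theorem \cite{MSS}.

The space-time estimate rests on the amplitude dependent wave envelope estimate of Guth--Maldague \cite{GM}, which refines the theorem of Guth--Wang--Zhang \cite{GWZ}. The results of \cite{GM} have been combined with lattice counting before, in the work of Li--Yang \cite{LY} and Cen--Gao--Zhang--Zhang \cite{CGZZ} on the Gauss circle problem.

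\subsubsection*{Organization of the paper}
Section \ref{sec2} derives Theorems \ref{thm-main} and \ref{thm-max} and Corollary \ref{cor-dim} from Theorem \ref{thm-hyp}. The latter is proved in Section \ref{sec3}. Section \ref{sec4} discusses the sharpness of the estimates.

We write $e(t)=e^{2\pi it}$, and $\|y\|$ is the distance from $y\in\R$ to $\Z$. Implicit constants may depend on $Q$ and $\eps$, and the value of $\eps$ may change from line to line.

\section{Proof of Theorems \ref{thm-main} and \ref{thm-max}}\label{sec2}

Throughout this section $R$ is large, and
\[
z=z(t)=R^{-2}-2it,\qquad \vartheta(t,y)=\sum_{n\in\Z}e^{-\pi z(n-y)^2}.
\]

\subsection{A maximal inequality for the theta function}

\begin{prop}\label{prop-theta}
Let $T\ge R^{-1/2}$, and let $g\in L^2(\R)$ be supported in $[-2T,2T]$. Then
\begin{equation}\label{theta}
\Big\|\sup_{X\in\R}\Big|\int g(t)\vartheta(t,y)e(-tX)\,dt\Big|\Big\|_{L^2(\T,dy)}\lesssim R^{\frac14+\eps}\,T^{\frac12}\|g\|_2 .
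\end{equation}
\end{prop}

\begin{proof}
It is enough to bound the operator
\[
\mathcal Lg(y)=\int_{-2T}^{2T} g(t)\vartheta(t,y)e(-tX(y))\,dt
\]
uniformly over measurable functions $X(y)$. Fix a Schwartz function $\omega\ge0$ with $\omega\ge1$ on $[-2,2]$ and $\widehat\omega$ supported in $[-1,1]$. Then
\begin{align*}
\|\mathcal L^*u\|_2^2&\le\int\omega(t/T)\Big|\int_\T u(y)\overline{\vartheta(t,y)}e(tX(y))\,dy\Big|^2dt\\
&=T\iint u(y)\overline{u(y')}\,\mathfrak K(y,y')\,dy\,dy',
\end{align*}
where
\[
\mathfrak K(y,y')=\sum_{n,n'}e^{-\pi\frac{(n-y)^2+(n'-y')^2}{R^2}}\,
\widehat\omega\Big(T\big((n-y)^2-(n'-y')^2-X(y)+X(y')\big)\Big).
\]
Thus it suffices to show that the kernel $\mathfrak K$ has operator norm $O(R^{1/2+\eps})$ on $L^2(\T)$.

Let $R_1=R\log R$. The terms with $\max(|n-y|,|n'-y'|)>R_1$ contribute $O(1)$. For the others, put
\[
a=(n-y)-(n'-y'),\qquad b=(n-y)+(n'-y').
\]
Distinct pairs $(n,n')$ give distinct points $(a,b)\in\Z^2+(y'-y,-y-y')$, and $|a|,|b|\le2R_1$. A term vanishes unless $ab$ is within $T^{-1}\le R^{1/2}$ of $X(y)-X(y')$.

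At most two values of $a$ satisfy $|a|<1$, and both have $|a|\ge\|y-y'\|$. So the number of nonzero terms with $|a|<1$ is $O(\mathfrak K_0(y-y'))$, where
\[
\mathfrak K_0(y)=\min\big(R_1,\,R^{1/2}/\|y\|\big).
\]
Likewise, the number with $|b|<1$ is $O(\mathfrak K_0(y+y'))$. We divide the remaining terms dyadically and cover the range of $ab$ by intervals of length $2(AB)^{1/4}$. This gives
\[
|\mathfrak K(y,y')|\lesssim\mathfrak K_0(y-y')+\mathfrak K_0(y+y')+\sum_{A,B}\Big(1+\frac{R^{1/2}}{(AB)^{1/4}}\Big)M_{A,B}(y'-y,-y-y'),
\]
with $A,B$ ranging over dyadic numbers in $[1,2R_1]$.

Since $\int_\T\mathfrak K_0\lesssim R^{1/2}\log R$, Schur's test handles the first two terms. The map $(y,y')\mapsto(y'-y,-y-y')$ preserves Lebesgue measure on $\T^2$. Hence, by Theorem \ref{thm-hyp}, the last sum has Hilbert--Schmidt norm $O(R^{1/2+\eps})$.
\end{proof}

\subsection{The maximal estimate}

\begin{proof}[Proof of Theorem \ref{thm-max}]
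There is a nonsingular integer matrix $\mathbf M$ such that $Q\circ\mathbf M$ is diagonal. Splitting $\Z^d$ into the cosets $c+\mathbf M\Z^d$, we get
\[
D_Q(x,r)=\sum_cD_{Q\circ\mathbf M}(\mathbf M^{-1}(x-c),r).
\]
After rescaling $r$, we may therefore assume that $Q(n)=\sum_iq_in_i^2$ with $q_1=1$ and $q_i$ positive rational. The dual form $Q^*(k)=\sum_ik_i^2/q_i$ maps $\Z^d$ into $q^{-1}\Z$ for some integer $q\ge1$.

We begin with a standard reduction to theta functions (cf.\ \cite{Ja,BG}). Define a finite signed measure $\nu_x$ on $[0,\infty)$ by
\[
\int F\,d\nu_x=\sum_{n\in\Z^d}F(Q(n-x))e^{-\pi Q(n-x)/R^2}-\int_{\R^d}F(Q(y))e^{-\pi Q(y)/R^2}dy,
\]
and let $\Delta_x(X)=\nu_x((-\infty,X])$. Since $D(x,r)=\int_{[0,r^2]}e^{\pi X/R^2}d\nu_x(X)$, integration by parts gives
\[
\sup_{0<r\le R}|D(x,r)|\lesssim\sup_X|\Delta_x(X)|.
\]

The negative part of $\nu_x$ has density $O(R^{d-2})$. Let $\kappa\ge0$ be an even Schwartz function with $\int\kappa=1$ and $\widehat\kappa$ supported in $[-1,1]$. Set $T_1=R^d$ and $\kappa_1=T_1\kappa(T_1\cdot)$. By Esseen's smoothing argument (see \cite[XVI.3]{Fe}),
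\begin{equation}\label{smooth}
\sup_X|\Delta_x(X)|\lesssim\sup_X|\Delta_x*\kappa_1(X)|+R^{d-2}/T_1 .
\end{equation}

Let $\Psi(t,x)=\int e(tX)\,d\nu_x(X)$ and $c_Q=(q_1\cdots q_d)^{-1/2}$. By Poisson summation,
\begin{align}
\Psi(t,x)&=\sum_{n\in\Z^d}e^{-\pi zQ(n-x)}-c_Qz^{-d/2}\label{psi1}\\
&=c_Qz^{-d/2}\sum_{k\in\Z^d\setminus\{0\}}e^{-\pi Q^*(k)/z}e(k\cdot x).\label{psi2}
\end{align}

Take $\beta_0\in C_0^\infty((-2,2))$ with $\beta_0=1$ on $[-1,1]$, and let $\beta=\beta_0-\beta_0(2\cdot)$. We decompose the Fourier transform of $\nu_x*\kappa_1$ using
\[
1=\beta_0(R^2t)+\sum_T\beta(t/T),\qquad T=2^jR^{-2},\quad j\ge1.
\]
For $|t|\le2R^{-2}$ we have $\operatorname{Re}(1/z)\gtrsim R^2$, so \eqref{psi2} shows that $\Psi$ and $\partial_t\Psi$ are $O(e^{-cR^2})$ there. The inequality $\|F\|_1\lesssim\|\widehat F\|_2+\|(\widehat F)'\|_2$ then shows that the first piece of $\nu_x*\kappa_1$ has $L^1$ norm $O(1)$. Integrating the other pieces in $X$, we obtain
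\[
\Delta_x*\kappa_1(X)=O(1)+\sum_{T\le2T_1}I_T(x,X),
\]
where
\[
I_T(x,X)=\frac1T\int\mathfrak m_T(t)\Psi(t,x)e(-tX)\,dt .
\]
Here $\mathfrak m_T(t)=-T\widehat\kappa(t/T_1)\beta(t/T)/(2\pi it)$ is supported in $T/2\le|t|\le2T$ and satisfies $|\mathfrak m_T|+T|\mathfrak m_T'|\lesssim1$. There are $O(\log R)$ values of $T$. So, by \eqref{smooth}, it remains to show that
\begin{equation}\label{goal}
\big\|\sup_X|I_T(\cdot,X)|\big\|_{L^2(\T^d)}\lesssim R^{\frac d2-\frac14+\eps}.
\end{equation}

\smallskip
\noindent\emph{The case $T\le R^{-1/2}$.} Put $K=RT$. We group the terms of \eqref{psi2} according to the value $m=Q^*(k)$, and set
\[
\alpha_m(x)=\sum_{Q^*(k)=m}e(k\cdot x),\qquad m\in q^{-1}\Z,\quad m>0 .
\]
With $u=2R^2t$, we have
\[
\frac1z=\frac{R^2}{1+u^2}+i\,\frac{R^2u}{1+u^2},\qquad\Big(\frac u{1+u^2}\Big)''=\frac{2u(u^2-3)}{(1+u^2)^3}.
\]
On the support of $\mathfrak m_T$ we have $|u|\ge2$. There, $\operatorname{Re}(1/z)$ is monotone in $|t|$ and comparable to $K^{-2}$, while $|\partial_t^2\operatorname{Im}(1/z)|\sim T^{-3}$. Van der Corput's lemma \cite[Ch.~VIII]{St} gives, uniformly in $X$,
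\[
\Big|\frac1T\int\mathfrak m_T(t)z^{-d/2}e^{-\pi m/z}e(-tX)\,dt\Big|\lesssim T^{\frac{1-d}2}m^{-\frac12}e^{-cm/K^2}.
\]
By the Cauchy--Schwarz inequality,
\[
\sup_X|I_T(x,X)|^2\lesssim T^{1-d}\Big(\sum_m\frac{e^{-cm/K^2}}m\Big)\Big(\sum_m|\alpha_m(x)|^2e^{-cm/K^2}\Big).
\]
The first sum is $O(\log R)$, because $m\in q^{-1}\Z$. The integral of the second over $\T^d$ is $\sum_{k\ne0}e^{-cQ^*(k)/K^2}\lesssim K^d$. Therefore
\begin{equation}\label{low}
\big\|\sup_X|I_T(\cdot,X)|\big\|_2\lesssim R^{\frac{d-1}2}K^{\frac12}(\log R)^{\frac12}.
\end{equation}
Since $K\le R^{1/2}$, this gives \eqref{goal}.

\smallskip
\noindent\emph{The case $T>R^{-1/2}$.} We use \eqref{psi1}. The term $c_Qz^{-d/2}$ contributes $O(T^{-d/2})=O(R^{d/4})$ to $I_T$, which is acceptable. Writing $x=(x_1,x')$, the sum in \eqref{psi1} factors as $\vartheta(t,x_1)\Theta(t,x')$, where
\[
\Theta(t,x')=\prod_{i=2}^d\sum_{n\in\Z}e^{-\pi q_iz(n-x_i)^2}.
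\]
Note that $\operatorname{Re}(1/z)=(R|z|)^{-2}$. By Poisson summation and Parseval's identity, for $|t|\ge T/2$,
\[
\int_\T\Big|\sum_ne^{-\pi q_iz(n-y)^2}\Big|^2dy=\frac1{q_i|z|}\sum_{k\in\Z}e^{-2\pi k^2\operatorname{Re}(1/z)/q_i}\lesssim\frac{1+R|z|}{|z|}\lesssim R .
\]
Hence the function $g_{x'}(t)=T^{-1}\mathfrak m_T(t)\Theta(t,x')$ satisfies
\[
\int_{\T^{d-1}}\|g_{x'}\|_2^2\,dx'\lesssim T^{-1}R^{d-1}.
\]
We apply Proposition \ref{prop-theta} in the variable $x_1$ with $g=g_{x'}$, and then take the $L^2$ norm in $x'$. The resulting bound is $R^{1/4+\eps}R^{(d-1)/2}$, which is \eqref{goal}.
\end{proof}

\begin{rmk}\label{rmk}
The Cauchy--Schwarz inequality in $t$ gives \eqref{theta} with $R^{1/2}$ in place of $R^{1/4+\eps}$. With that bound, the argument above yields the exponent $d/2+\eps$ mentioned in the introduction.
\end{rmk}

\subsection{Exceptional centers}

\begin{proof}[Proof of Corollary \ref{cor-dim} and Theorem \ref{thm-main}]
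For dyadic $R$, let $E(R)$ be the set of $x$ such that $|D(x,r)|\ge R^\sigma$ for some $r\in(R/2,R]$. Every point of $E_\sigma$ belongs to infinitely many of the sets $E(R)$.

Put $\delta=cR^{\sigma-d+1}$, with $c>0$ small. If $Q(x-x')\le\delta^2$, the ellipsoid with center $x$ and radius $r$ lies between those with center $x'$ and radii $r\pm\delta$. The volumes of these ellipsoids differ by at most $R^\sigma/2$. So $x\in E(R)$ implies that $\sup_{r\le2R}|D(x',r)|\ge R^\sigma/2$.

By Theorem \ref{thm-max} and Chebyshev's inequality, the $\delta$-neighborhood of $E(R)$ has measure $O(R^{d-1/2-2\sigma+\eps})$. Thus $E(R)$ is covered by $O(R^{d-1/2-2\sigma+\eps}\delta^{-d})$ balls of radius $O(\delta)$. The series
\[
\sum_RR^{d-1/2-2\sigma+\eps}\,\delta^{s-d}
\]
converges for small $\eps$ whenever $(d-s)(d-1-\sigma)<2\sigma-d+\frac12$. This proves Corollary \ref{cor-dim}.

In particular, each $E_\sigma$ has measure zero. Letting $\sigma$ decrease to $\frac d2-\frac14$ along a sequence, we obtain Theorem \ref{thm-main}.
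\end{proof}

\section{Lattice points near hyperbolas}\label{sec3}

In this section we prove Theorem \ref{thm-hyp}. Let $r$ be large and $r^{-1}\le\lambda\le1$. We work with the unimodular lattice $L$ and its dual $\Lambda$, given by
\[
L=\lambda^{-1}\Z\times\lambda\Z,\qquad\Lambda=\lambda\Z\times\lambda^{-1}\Z .
\]
All estimates are uniform in $\lambda$. The lattice $\Lambda$ is $r^{-1}$-separated, and for every $t>0$,
\begin{align}
\#\{v\in\Lambda:v_1v_2\ne0,\ |v|\le t\}&\le4t^2,\label{off}\\
\#\{v\in\Lambda\setminus\{0\}:v_1v_2=0,\ |v|\le t\}&\le4t/\lambda.\label{axis}
\end{align}
Let us set
\[
\Omega=\{\xi\in(0,\infty)^2:e^{-6}\le\xi_2/\xi_1\le e^6\},\qquad h(\xi)=2\sqrt{\xi_1\xi_2},
\]
and $\Lambda_K=\{k\in\Lambda\cap\Omega:K/2<k_1+k_2\le K\}$. The main step is the following estimate.

\begin{prop}\label{prop-exp}
Let $1\le K\le r^{1/2}$ and $|c_k|\le1$. Then
\[
\Big\|\sup_{|\rho|\le3r}\Big|\sum_{k\in\Lambda_K}c_ke(k\cdot x+\rho h(k))\Big|\Big\|_{L^4(\R^2/L,\,dx)}\lesssim r^\eps(rK)^{\frac12}.
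\]
\end{prop}

\subsection{The wave envelope estimate}
Let $\mathcal C=\{\xi\in\R^3:\xi_1^2+\xi_2^2=\xi_3^2,\ 1/2\le\xi_3\le1\}$, and let $P$ be large. For each dyadic $s\in[P^{-1/2},1]$, the $P^{-1}$-neighborhood of $\mathcal C$ is divided into $O(s^{-1})$ pieces $\tau$ of angular width $\sim s$. The pieces at the finest scale are denoted by $\theta$, and $\widehat{f_\theta}=\chi_\theta\widehat f$.

Let $U_\tau$ be a box of dimensions $Ps^2\times Ps\times P$ centered at the origin. Its shortest side is parallel to a generator of $\mathcal C$ through $\tau$, and its longest side is normal to $\mathcal C$ along that generator. Let $A_\tau$ be a linear map taking $U_\tau$ to $[-1,1]^3$. Tile $\R^3$ by translates $U=\zeta_U+U_\tau$, and put
\[
a_U=\frac1{|U|}\int\sum_{\theta\subset\tau}|f_\theta(\zeta)|^2\,\big(1+|A_\tau(\zeta-\zeta_U)|\big)^{-10}d\zeta .
\]

\begin{thm}[{\cite[Theorem 2]{GM}}]\label{thm-GM}
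Let $f$ be a Schwartz function with $\widehat f$ supported in the $P^{-1}$-neighborhood of $\mathcal C$. For $V>0$ and $\eps>0$,
\[
V^4|\{|f|>V\}|\le C_\eps P^\eps\sum_s\sum_\tau\ \sum_{U:\,C_\eps P^\eps a_U\ge s^2V^2}|U|\,a_U^2 .
\]
\end{thm}

In \cite{GM} the threshold is $V^2/(\#\tau)^2$, where $\#\tau\lesssim s^{-1}$ counts the pieces with $f_\tau\not\equiv0$. The statement above follows from that one.

We rewrite it in terms of convolutions. Fix $W$ with $W(\zeta)\sim(1+|\zeta|)^{-10}$ and $\widehat W$ compactly supported. Let
\[
W_\tau=|U_\tau|^{-1}W\circ A_\tau,\qquad G_\tau=W_\tau*\sum_{\theta\subset\tau}|f_\theta|^2 .
\]
Then $a_U\lesssim G_\tau$ on $U$, and so
\begin{equation}\label{env}
V^4|\{|f|>V\}|\lesssim P^\eps\sum_s\sum_\tau\int_{\{G_\tau\ge cP^{-\eps}s^2V^2\}}G_\tau^2 ,
\end{equation}
where $c>0$ depends on $\eps$. Here $\|W_\tau\|_1\lesssim1$. Also, $\widehat{W_\tau}$ is supported in a centered box of dimensions $\sim(Ps^2)^{-1}\times(Ps)^{-1}\times P^{-1}$ whose longest side is parallel to the generator. The inequality \eqref{env} keeps its form under linear changes of variables.

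\subsection{Exponential sums on the cone}
From now on $P=rK$. A sector means an angular sector of $\R^2$ with vertex at the origin. We first discard the frequencies which accumulate on rational rays.

\begin{lem}\label{lem-prune}
There is a set $\Sigma\subset\Lambda_K$ with $\#(\Lambda_K\setminus\Sigma)\lesssim P^{1/2}$ such that every sector of aperture $s\ge P^{-1/2}$ contains $O(K^2s)$ points of $\Sigma$.
\end{lem}

\begin{proof}
Let $n_0=K^2P^{-1/2}$. If $n_0<1$, then $\#\Lambda_K\lesssim K^2\le P^{1/2}$ by \eqref{off}, and we take $\Sigma=\emptyset$.

Suppose $n_0\ge1$, and partition $\Omega$ into sectors of aperture $\sim P^{-1/2}$. Consider the points of $\Lambda_K$ in one of them. If they do not lie on a single ray from the origin, then together with the origin they span a nondegenerate lattice polygon of area $O(n_0)$. By Pick's formula there are $O(n_0)$ of them.

Otherwise they are multiples of a primitive vector $v\in\Lambda\cap\Omega$, and there are at most $K/|v|$ of them. In this case we discard them if $|v|\le K/n_0$. Each sector of the partition now contains $O(n_0)$ points. By \eqref{off}, the number of discarded points is at most
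\[
\sum_{v\in\Lambda\cap\Omega,\ |v|\le K/n_0}\frac K{|v|}\lesssim\frac{K^2}{n_0}=P^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-exp}]
We may assume that $\Lambda_K\ne\emptyset$, which forces $\lambda^{-1}\le K$. By Lemma \ref{lem-prune}, we may replace $\Lambda_K$ by $\Sigma$. Choose a Schwartz function $\eta$ on $\R^3$ with $|\eta|\ge1$ on $[-3,3]^3$ and $\widehat\eta$ supported in $B(0,1/2)$. Let
\[
f=\sum_{k\in\Sigma}f_k,\qquad f_k(x,\rho)=c_k\,\eta(x/r,\rho/r)\,e(k\cdot x+\rho h(k)).
\]
We claim that
\begin{equation}\label{level}
V^4|\{|f|>V\}|\lesssim r^{2+\eps}K^5,\qquad V\ge P^{1/2}.
\end{equation}

The linear map $(k,\omega)\mapsto K^{-1}(k_1-k_2,\omega,k_1+k_2)$ sends the points $(k,h(k))$ into $\mathcal C$. It sends the support of $\widehat f$ into the $P^{-1}$-neighborhood of $\mathcal C$. Thus \eqref{env} applies, and we pull back $\theta$, $\tau$, $W_\tau$ to the original coordinates. For $k\in\Omega$, the polar angle of $k$ and the angular position of its image on $\mathcal C$ are bi-Lipschitz functions of each other.

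Fix $s$, and consider a piece $\tau$ which meets the support of $\widehat f$. Write $f_{k,\theta}=(f_k)_\theta$. Then
\[
\|f_{k,\theta}\|_\infty\le\|\widehat{f_k}\|_1\lesssim1,\qquad\|f_{k,\theta}\|_2\le\|f_k\|_2\lesssim r^{3/2}.
\]
The support of each $\widehat{f_k}$ meets $O(1)$ pieces $\theta$. So, by Lemma \ref{lem-prune}, there are $O(K^2s)$ pairs $(k,\theta)$ with $\theta\subset\tau$ and $f_{k,\theta}\ne0$. We expand
\[
\sum_{\theta\subset\tau}|f_\theta|^2=\sum_{v\in\Lambda}g_{\tau,v},\qquad g_{\tau,v}=\sum_{\theta\subset\tau}\ \sum_{k,\,k-v\in\Sigma}f_{k,\theta}\overline{f_{k-v,\theta}} .
\]
It follows that
\begin{equation}\label{gv}
\|g_{\tau,v}\|_\infty\lesssim K^2s,\qquad\|g_{\tau,v}\|_2\lesssim r^{3/2}K^2s .
\end{equation}
Write $G_\tau=G_\tau^0+G_\tau^1$, where $G^0_\tau=W_\tau*g_{\tau,0}$.

We first estimate $G_\tau^1$. The $x$-frequencies of $g_{\tau,v}$ lie within $1/r$ of $v$. Since $\Lambda$ is $r^{-1}$-separated, the Fourier supports of these functions have bounded overlap. Put $\ell=(rs^2)^{-1}$. The function $W_\tau*g_{\tau,v}$ vanishes unless $v$ lies in a centered rectangle $\Pi_\tau$ of dimensions $C\ell\times Cs\ell$. We may take the long side of $\Pi_\tau$ parallel to any $k\in\Sigma$ for which the support of $\widehat{f_k}$ meets $\tau$. Hence, by \eqref{gv},
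\begin{equation}\label{G1}
\|G^1_\tau\|_2^2\lesssim r^3K^4s^2\,\#(\Pi_\tau\cap\Lambda\setminus\{0\}).
\end{equation}

The long side of $\Pi_\tau$ makes an angle $\gtrsim1$ with both coordinate axes. So a point of $\Pi_\tau$ on an axis has length $O(s\ell)$. By \eqref{axis}, each $\Pi_\tau$ contains $O(s\ell/\lambda)$ nonzero points of $\Lambda$ on the axes. If $v\in\Pi_\tau$ is off the axes, then $|v|\lesssim\ell$, and the line through $v$ makes an angle $O(s\ell/|v|)$ with the long side of $\Pi_\tau$. A given $v$ therefore belongs to $O(\ell/|v|)$ of the rectangles. Using \eqref{off}, we get
\[
\sum_\tau\#(\Pi_\tau\cap\Lambda\setminus\{0\})\lesssim\frac\ell\lambda+\sum_{v_1v_2\ne0,\ |v|\lesssim\ell}\frac\ell{|v|}\lesssim\frac\ell\lambda+\ell^2 .
\]
Recall that $\lambda^{-1}\le K$ and $s^{-2}\le rK$. Thus \eqref{G1} gives
\begin{equation}\label{G1sum}
\sum_\tau\|G_\tau^1\|_2^2\lesssim r^2K^4\lambda^{-1}+rK^4s^{-2}\lesssim r^2K^5 .
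\end{equation}

We now turn to $G_\tau^0$. By \eqref{gv}, $\|G_\tau^0\|_\infty\le C_0K^2s$ for a constant $C_0$. Suppose first that $cP^{-\eps}s^2V^2\ge2C_0K^2s$. Then $G_\tau\le2|G_\tau^1|$ on the domain of integration in \eqref{env}, and \eqref{G1sum} bounds the contribution of this $s$. In the opposite case, $s\lesssim P^\eps K^2V^{-2}\le P^\eps K/r$. Then \eqref{gv} gives
\[
\sum_\tau\|G_\tau^0\|_2^2\lesssim r^3K^4s\lesssim P^\eps r^2K^5,
\]
which we combine with \eqref{G1sum}. Summing over the $O(\log r)$ values of $s$ proves \eqref{level}.

Let $f^*=f\chi_{\{|f|>P^{1/2}\}}$. Since $|f|\lesssim K^2$, summing \eqref{level} over dyadic $V$ gives $\|f^*\|_4^4\lesssim r^{2+\eps}K^5$. For each $x$, the Fourier transform of $f(x,\cdot)$ is supported in $[-2K,2K]$. Hence $f(x,\cdot)$ equals its convolution with $K\psi(K\cdot)$ for a fixed Schwartz function $\psi$. By H\"older's inequality,
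\[
\sup_\rho|f(x,\rho)|^4\lesssim P^2+K\int|f^*(x,\rho)|^4d\rho .
\]
We integrate this over $x\in[0,r]^2$, a square which contains $\gtrsim r^2$ disjoint fundamental domains of $L$. As $|\eta(x/r,\rho/r)|\ge1$ for such $x$ and $|\rho|\le3r$, we obtain
\[
\int_{\R^2/L}\sup_{|\rho|\le3r}\Big|\sum_{k\in\Sigma}c_ke(k\cdot x+\rho h(k))\Big|^4dx\lesssim P^2+r^\eps K^6 .
\]
Finally, $K^6\le P^2$ because $K\le r^{1/2}$.
\end{proof}

\subsection{Averages over hyperbolas}

\begin{proof}[Proof of Theorem \ref{thm-hyp}]
By symmetry, we may assume that $A\le B$ and count only points with $a,b>0$. Put $r=(AB)^{1/2}$ and $\lambda=(A/B)^{1/2}$, so that $r^{-1}\le\lambda\le1$. The estimate is trivial for bounded $r$, so we assume that $r$ is large.

The map $(a,b)\mapsto(a/\lambda,\lambda b)$ preserves area and the product $ab$. It sends $\Z^2$ to $L$ and $[A,2A]\times[B,2B]$ to $[r,2r]^2$. Thus we need to show that
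\[
M(x)=\sup_X\#\{w\in(L-x)\cap[r,2r]^2:|w_1w_2-X|\le r^{1/2}\}
\]
has $L^4(\R^2/L)$ norm $O(r^{1/2+\eps})$.

Let $\gamma(u)=(e^u,e^{-u})$ and $\delta=2r^{-1/2}$. If the set above is nonempty, then $X=\rho^2$ with $\rho\in[r/2,3r]$. Each of its points has the form $w=\rho'\gamma(u)$ with $|u|\le1/2$ and $|\rho'-\rho|\le r^{-1/2}$. Consequently, $|w-\rho\gamma(u')|\le2\delta$ for all $u'$ in a subinterval of $[-1,1]$ of length $\sim\delta/r$.

Choose an even Schwartz function $\varphi\ge0$ with $\varphi\ge1$ on $B(0,2)$ and $\widehat\varphi$ supported in $B(0,1)$. Choose also $\chi\in C_0^\infty((-2,2))$ with $\chi\ge0$ and $\chi=1$ on $[-1,1]$. By Poisson summation,
\begin{align}
M(x)&\lesssim\frac r\delta\sup_{r/2\le\rho\le3r}\sum_{n\in L}\int\varphi\Big(\frac{n-x-\rho\gamma(u)}\delta\Big)\chi(u)\,du\notag\\
&=2r^{1/2}\sup_{r/2\le\rho\le3r}\sum_{k\in\Lambda}\widehat\varphi(\delta k)e(k\cdot x)J(\rho k),\label{poisson}
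\end{align}
where $J(\xi)=\int e(\xi\cdot\gamma(u))\chi(u)\,du$.

If $\xi\notin\Omega\cup(-\Omega)$, then $|\xi\cdot\gamma'(u)|\gtrsim|\xi|$ on the support of $\chi$. So $|J(\xi)|\lesssim(1+|\xi|)^{-3}$. Since $r\Lambda$ is $1$-separated, these $k$ contribute $O(1)$ to the sum in \eqref{poisson}. The terms with $k\in-\Omega$ are the complex conjugates of those with $k\in\Omega$. The nonzero terms with $k\in\Omega$ lie in the sets $\Lambda_K$ with $K=2^{-j}r^{1/2}\ge1$, $j\ge0$.

For $k\in\Lambda_K$ we have $k\cdot\gamma(u)=h(k)\cosh(u-u_k)$, where $u_k=\frac12\log(k_2/k_1)\in[-3,3]$. Hence $J(\rho k)=e(\rho h(k))b_k(\rho)$ with
\[
b_k(\rho)=\int e\big(\rho h(k)(\cosh u-1)\big)\chi(u+u_k)\,du .
\]
Since $h(k)\sim K$, the method of stationary phase \cite[Ch.~VIII]{St} gives
\[
|b_k(\rho)|+r|b_k'(\rho)|\lesssim(rK)^{-1/2},\qquad r/2\le\rho\le3r .
\]
Write $b_k(\rho)=b_k(r/2)+\int_{r/2}^\rho b_k'(\rho')\,d\rho'$. We use Minkowski's inequality and apply Proposition \ref{prop-exp} to the coefficients $\widehat\varphi(\delta k)b_k(r/2)$ and $\widehat\varphi(\delta k)b_k'(\rho')$. This yields
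\[
\Big\|\sup_{r/2\le\rho\le3r}\Big|\sum_{k\in\Lambda_K}\widehat\varphi(\delta k)e(k\cdot x)J(\rho k)\Big|\Big\|_{L^4(\R^2/L)}\lesssim r^\eps .
\]
Summing over the $O(\log r)$ values of $K$ and using \eqref{poisson}, we get $\|M\|_4\lesssim r^{1/2+\eps}$.
\end{proof}

\section{Sharpness of Theorem \ref{thm-hyp} and Proposition \ref{prop-theta}}\label{sec4}

Theorem \ref{thm-hyp} is optimal up to the factor $(AB)^\eps$. For every $\alpha$, the rectangle $[A,2A]\times[B,2B]$ contains $\gtrsim AB$ points of $\Z^2+\alpha$. Their products $ab$ lie in an interval of length $3AB$. By pigeonholing, $M_{A,B}(\alpha)\gtrsim(AB)^{1/4}$.

The exponent $1/4$ in Proposition \ref{prop-theta} cannot be lowered when $T=R^{-1/2}$. Indeed, $\int_\T\vartheta(t,y)\,dy=z^{-1/2}$. Taking $X=0$ and $g=\overline{z^{-1/2}}\chi_{[T,2T]}$, we see that the left side of \eqref{theta} is at least $\|g\|_2^2\sim1$. On the other hand, $R^{1/4}T^{1/2}\|g\|_2\sim1$.

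The bound \eqref{low} also reaches $R^{d/2-1/4}$ at $T=R^{-1/2}$. So, to improve Theorem \ref{thm-max} along these lines, one would have to improve \eqref{low} or use more about the other $d-1$ coordinates than the $L^2$ norm of their theta function.

\end{document}
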